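\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\begin{document}
\title[Interior estimate for complex Monge-Amp\`ere equations]{A short proof of He's interior estimate for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~He proved that a solution of a complex Monge-Amp\`ere equation with positive Lipschitz right hand side has an interior Laplacian bound once $\Delta u$ is controlled in $L^p$ for some $p>n^2$. We prove this without iteration and without estimating the third order term. We test the linearized equation once, against a truncation of $\log(\eta^\beta\Delta u)$, where $\eta$ is a fixed cut-off function, and then apply the Euclidean Sobolev inequality.
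\end{abstract}

\thanks{2020 MSC: 32W20, 35B45, 35J96}
\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain in $\C^n$, $n\geq 2$. This note concerns the complex Monge-Amp\`ere equation
\begin{equation}\label{cma}
\log\det(u_{i\bar j})=F \quad\text{in }\Omega .
\end{equation}
Subscripts $k$ and $\bar k$ stand for $\p/\p z_k$ and $\p/\p\bar z_k$, repeated indices are summed, and $\Delta u=u_{k\bar k}$.

Solutions in the generalized sense of Bedford-Taylor \cite{BT76} can be singular even when $F$ is smooth, as B{\l}ocki \cite{Bl} showed by adapting an example of Pogorelov. An interior bound for second derivatives therefore requires some information on $u$ itself. Throughout, we assume that $u\in C^3(\Omega)$ solves \eqref{cma}, that $(u_{i\bar j})>0$, and that
\[
|F|\leq\Lambda,\qquad |\nabla F|\leq\Lambda .
\]
Our purpose is to give a short proof of the main theorem of W.~He \cite{He}.

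\begin{theo}[He]\label{T1}
Let $P_0>n^2$ and $\Omega'\subset\subset\Omega$. Then
\[
\sup_{\Omega'}\Delta u\leq C_1\big(\Lambda,\Omega,\Omega',P_0,n,\|\Delta u\|_{L^{P_0}(\Omega)}\big).
\]
Moreover, for every $\alpha\in(0,1)$ and $1<p<\infty$, the norms $\|u\|_{C^{2,\alpha}(\Omega')}$ and $\|u\|_{W^{3,p}(\Omega')}$ are bounded in terms of $\Lambda,\Omega,\Omega',P_0,n,\|u\|_{W^{2,P_0}(\Omega)}$ and, respectively, $\alpha$ and $p$.
\end{theo}

\begin{rmk}
The range of $P_0$ has since been enlarged. B{\l}ocki-Dinew \cite{BD} reached the essentially optimal range $P_0>n(n-1)$ for $F\in C^{1,1}$, and Wang-Zhou \cite{WZ} reached it for $F\in C^1$. The argument below covers He's range $P_0>n^2$ and does not recover these improvements.
\end{rmk}

We know of three earlier approaches that allow a Lipschitz right hand side. He \cite{He} absorbs the error terms into the third order term of the differentiated equation. He then runs a Moser iteration on shrinking balls, in which the exponent is shifted at each step. Wang-Zhou \cite{WZ} discard the third order term, but they also use Moser iteration, together with a Sobolev inequality for the linearized operator that rests on Green's function estimates and an auxiliary Monge-Amp\`ere equation. Recently Deng-Hu-Huang-Liu-Sheng-Zhang \cite{D+} treated H\"older continuous $F$ and $u\in C^{1,\gamma}$ with $\gamma>1-2/n$, a class which contains $W^{2,P_0}$ locally. They compare averages of $u$ at two scales, improve $\gamma$ repeatedly, and conclude with a theorem of Li-Li-Zhang \cite{LLZ}.

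Our proof depends on the choice of test function, which is a truncation of
\[
\log(\eta^\beta\Delta u)
\]
with one fixed cut-off function $\eta$. This choice has two effects. Differentiating the logarithm multiplies the cofactor matrix by $\Delta u$, and the product is bounded below by a constant. Also, wherever the test function is nonzero we have $\eta^{-1}\leq(\Delta u)^{1/\beta}$, so localization costs only a small power of $\Delta u$. Consequently no sequence of exponents, balls or scales is needed. The Laplacian bound uses only the H\"older and Sobolev inequalities in $\R^{2n}$.

Several ingredients are borrowed. The weak inequality \eqref{weak} is also the starting point of \cite[Section 4]{WZ}. The quantity $\log\Delta u$ is familiar from Yau's pointwise estimate \cite{Yau}, and high powers of a cut-off function are used in \cite{BD}, following Trudinger. Testing with truncations is the method of De Giorgi and Stampacchia \cite{St}. The closing differential inequality is that of Ladyzhenskaya-Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}; we include its proof.

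For completeness we also verify the second result of \cite{He}, which is independent of the first.

\begin{theo}[He; B{\l}ocki for $n=2$]\label{T2}
The function
\[
v(z)=n^{2/n}\big(1+|z_1|^2+\dots+|z_{n-1}|^2\big)|z_n|^{2/n}
\]
solves $\det(v_{i\bar j})=1$ on $\C^n$, both in the generalized sense and in the viscosity sense.
\end{theo}

\section{Interior $C^2$ estimates}
This section contains the proof of Theorem \ref{T1}. We write $h=\Delta u$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and we let $U^{i\bar j}=e^Fu^{i\bar j}$ be the cofactor matrix of $(u_{i\bar j})$. For a real function $f$ we put $\p f=(f_1,\dots,f_n)$, so that $|\p f|=|\nabla f|/2$.

\begin{proof}
We begin with two standard facts. The eigenvalues $\lambda_i$ of $(u_{i\bar j})$ lie in $(0,h]$, and those of $(hU^{i\bar j})$ are $he^F/\lambda_i=h\prod_{k\neq i}\lambda_k$. Hence
\begin{equation}\label{ell}
e^{-\Lambda}|\xi|^2\leq|\xi|_*^2:=hU^{i\bar j}\xi_i\bar\xi_j\leq h^n|\xi|^2,\qquad \xi\in\C^n .
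\end{equation}
Next, if $u$ is smooth, applying $\Delta$ to \eqref{cma} and using the concavity of $\log\det$ gives $U^{i\bar j}h_{i\bar j}\geq e^F\Delta F$. The cofactor matrix is divergence free, so for every Lipschitz $\phi\geq0$ with compact support in $\Omega$,
\begin{equation}\label{weak}
\re\int_\Omega U^{i\bar j}h_i\phi_{\bar j}\leq\re\int_\Omega e^FF_k\big(\phi_{\bar k}+\phi F_{\bar k}\big).
\end{equation}
This remains true for $u\in C^3$. Indeed, it holds for the mollifications $u_\epsilon$ with $F_\epsilon=\log\det((u_\epsilon)_{i\bar j})$, and $u_\epsilon\to u$ in $C^3$ and $F_\epsilon\to F$ in $C^1$ near the support of $\phi$.

Since $P_0>n^2$, we can fix $m$ with $n<m<P_0/n$. Put $\beta=2/(m-n)$, and fix $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $\Omega'$. Constants $C$ will depend only on $n,\Lambda,P_0$ and $\sup|\nabla\eta|$. For $t\geq0$ let
\[
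A_t=\{\eta^\beta h>e^t\},\qquad
\phi=\begin{cases}\log(\eta^\beta h)-t&\text{on }A_t,\\ 0&\text{elsewhere.}\end{cases}
\]
The closure of $A_t$ is compact in $\{\eta>0\}$, so $\phi$ is admissible in \eqref{weak}. On $A_t$ we have $1\leq\eta^{-1}\leq h^{1/\beta}$, and therefore
\begin{equation}\label{onA}
h_i=h\Big(\phi_i-\beta\frac{\eta_i}{\eta}\Big),\qquad
\frac{|\p\eta|_*^2}{\eta^2}\leq Ch^{n+2/\beta}=Ch^m,\qquad 1+\phi\leq h^m .
\end{equation}
Substituting in \eqref{weak} and using \eqref{ell}, we find
\[
\int_{A_t}|\p\phi|_*^2
\leq\int_{A_t}\Big(\beta\frac{|\p\eta|_*}{\eta}|\p\phi|_*+C|\p\phi|+C\phi\Big)
\leq C\int_{A_t}\big(h^{m/2}|\p\phi|_*+h^m\big).
\]
We absorb $|\p\phi|_*$ into the left side. Then \eqref{ell} and H\"older's inequality give
\begin{equation}\label{energy}
\int_\Omega|\nabla\phi|^2\leq C\int_{A_t}h^m\leq C\|h\|_{P_0}^m\,|A_t|^{1-m/P_0}.
\end{equation}
Set $V(t)=\int_\Omega\phi=\int_t^\infty|A_s|\,ds$. By the H\"older and Sobolev inequalities,
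\begin{equation}\label{V}
V(t)\leq|A_t|^{\frac12+\frac1{2n}}\|\phi\|_{\frac{2n}{n-1}}
\leq C|A_t|^{\frac12+\frac1{2n}}\|\nabla\phi\|_2\leq K|A_t|^{1+\delta},
\end{equation}
where
\[
K=C\|h\|_{P_0}^{m/2},\qquad \delta=\frac1{2n}-\frac m{2P_0}>0 .
\]
Let $e^T=\max_\Omega\eta^\beta h$. We must bound $T$ from above, so we may assume $T>0$. On $[0,T)$ the function $V$ is positive and Lipschitz, and \eqref{V} says that $-V'\geq(V/K)^{1/(1+\delta)}$ almost everywhere. Integrating, and using \eqref{V} at $t=0$, we obtain
\begin{equation}\label{T}
T\leq\int_0^{V(0)}\Big(\frac Ks\Big)^{\frac1{1+\delta}}ds
=\frac{1+\delta}\delta K^{\frac1{1+\delta}}V(0)^{\frac\delta{1+\delta}}
\leq\frac{1+\delta}\delta K|A_0|^\delta .
\end{equation}
Since $|A_0|\leq|\Omega|$ and $\Delta u\leq e^T$ on $\Omega'$, the first assertion is proved.

The remaining assertions follow from uniformly elliptic theory, as in \cite{He}. We use the Evans-Krylov estimate in the following form \cite[Theorem 1.1]{Wa}. Suppose that $u\in C^2(B_1)$ is plurisubharmonic with $\det(u_{i\bar j})=f>0$. Then bounds for $\sup\Delta u$, $\sup|u|$, $\sup(1/f)$ and $\|f^{1/n}\|_{C^{1/2}}$ on $B_1$ control $\|u\|_{C^{2,\sigma}(B_{1/2})}$ for some controlled $\sigma\in(0,1)$.

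Take $\Omega'\subset\subset\Omega''\subset\subset\Omega'''\subset\subset\Omega$. On $\Omega'''$, the norm $\|u\|_{W^{2,P_0}(\Omega)}$ controls $|u|$ by Sobolev embedding, and it controls $\Delta u$ by the first assertion. Thus $\|u\|_{C^{2,\sigma}(\Omega'')}$ is controlled, and $(u_{i\bar j})\geq e^{-\Lambda}h^{1-n}I$ is uniformly positive on $\Omega''$. Each real first derivative $Du\in C^2$ solves
\[
u^{i\bar j}(Du)_{i\bar j}=DF,
\]
a uniformly elliptic equation with controlled H\"older coefficients and bounded right hand side. The interior $L^p$ estimate \cite[Theorem 9.11]{GT} bounds $u$ in $W^{3,p}$ on compact subsets of $\Omega''$ for all $1<p<\infty$. Morrey's embedding then gives the $C^{2,\alpha}$ bound for all $\alpha\in(0,1)$.
\end{proof}

\begin{rmk}
The same argument gives the power of $\|\Delta u\|_{P_0}$ that comes out of He's iteration. For $N\geq1$, define $A_t$, $\phi$ and $T$ with $g=h/N$ in place of $h$. The identity in \eqref{onA} is unchanged, and the two inequalities hold with $h^m$ replaced by $N^ng^m$. So $K=CN^{n/2}\|g\|_{P_0}^{m/2}$, while $|A_0|\leq\|g\|_{P_0}^{P_0}$. Now \eqref{T} reads $T\leq C\big(N^{n^2-P_0}\|h\|_{P_0}^{P_0}\big)^{1/(2n)}$. Taking $N=1+\|h\|_{P_0}^{P_0/(P_0-n^2)}$ yields
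\[
\sup_{\Omega'}\Delta u\leq C\Big(1+\|\Delta u\|_{P_0}^{P_0/(P_0-n^2)}\Big),
\]
where $C$ depends only on $n,\Lambda,P_0$ and $\operatorname{dist}(\Omega',\p\Omega)$.
\end{rmk}

\begin{rmk}
For the Laplacian bound, the hypothesis $|\nabla F|\leq\Lambda$ can be weakened to $\|\nabla F\|_q\leq\Lambda$ with $q>2n$, the condition used by Chen-He \cite{CH} on compact K\"ahler manifolds. The integrand $h^m$ in \eqref{energy} becomes $h^m+|\nabla F|^2(1+\log^+h)$. This is controlled in $L^s$ for $n<s<\min(P_0/m,q/2)$, so \eqref{V} holds with $\delta=\frac1{2n}-\frac1{2s}$ and a controlled $K$.
\end{rmk}

\section{Pogorelov-type examples}
We now check Theorem \ref{T2}, using the familiar flat coordinates on the quotient $\C^n/\mathbb Z_n$.

\begin{proof}
The function $v$ is continuous, and it is plurisubharmonic because $\log v$ is. Near a point with $z_n\neq0$, choose a branch $\zeta=z_n^{1/n}$. Then $v=|G|^2$ for the holomorphic map
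\[
G=n^{1/n}(z_1\zeta,\dots,z_{n-1}\zeta,\zeta),
\]
whose Jacobian is $n\zeta^{n-1}d\zeta/dz_n=1$. Hence $\det(v_{i\bar j})=1$ classically off $H=\{z_n=0\}$. The Monge-Amp\`ere measure of a locally bounded plurisubharmonic function puts no mass on a pluripolar set \cite{BT82}, so $v$ is a generalized solution.

It remains to test the viscosity inequalities at a point $a\in H$, where $v(a)=0$. A $C^2$ function touching $v$ from above at $a$ would have a local minimum there, and so would be $O(|z-a|^2)$. This is impossible, because $v\geq|z_n|^{2/n}$. If a $C^2$ function $\psi$ touches $v$ from below at $a$, then $\psi|_H$ has a local maximum at $a$, so $\psi_{1\bar1}(a)\leq0$. Thus $(\psi_{i\bar j}(a))$ either fails to be nonnegative or has determinant $0\leq1$, as required.
\end{proof}

\end{document}
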